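\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{defin}[satz]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[satz]{Example}
\newtheorem{rem}[satz]{Remark}

\begin{document}

\title{Most powerful designs for comparing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider designs which establish the similarity of two regression curves with prescribed power from as few observations as possible. Existing theory replaces the power by a variance function. For the intersection-union test and any target power of at least $0.7$, we prove that the problem itself is convex: the reciprocal of the required sample size is concave in the design, for all models, dimensions, margins and true differences of the curves. The optimal information matrices are unique, and we obtain an equivalence theorem and an efficiency bound. The main tool is a Brunn--Minkowski inequality for Gaussian measures with different information matrices, which requires neither symmetry nor centering of the sets. We also determine the price of using the variance criterion. If both groups follow the same model with $k$ parameters, it can inflate the sample size by a factor arbitrarily close to $k$. For identical curves the worst factor is of exact order $\sqrt{k/\log k}$.
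\end{abstract}

\section{Introduction}\label{sec1}

Dose response data from two populations can be pooled only after the two regression curves $m_1$ and $m_2$ have been shown to be close. With $\delta=m_1-m_2$, a region of interest $\Z$ and a margin $\Delta>0$, this amounts to a test of
\begin{equation}\label{hyp}
H_0:\ \max_{t\in\Z}|\delta(t)|\ge\Delta\qquad\mbox{versus}\qquad H_1:\ \max_{t\in\Z}|\delta(t)|<\Delta
\end{equation}
[see Liu et al.\ (2009), Gsteiger et al.\ (2011), Bretz et al.\ (2018) and Dette et al.\ (2018)]. The planner of such a study has to choose doses and allocations so that $H_0$ is rejected with a given probability, usually $0.8$ or $0.9$, using as few patients as possible.

Design theory for this problem was initiated by Dette and Schorning (2016), who minimize the maximum or an $L_p$-norm of the variance of the estimated difference. Related criteria have been studied for correlated observations and for models with common parameters [see Dette et al.\ (2017) and Feller et al.\ (2017)]. The variance is only a substitute for the power, which also depends on the correlations between different doses and on the distance of $\delta$ from the margin. The effect of the design on the power has been examined by simulation [see for example Dette et al.\ (2024)], but we know of no theory for its optimization. For confidence bands, Kuriki and Wynn (2019) account for the correlations through a non-convex tube volume criterion, and Katz-Samuels et al.\ (2020) and Maiti et al.\ (2026) use the expected supremum of the error as a design criterion. These criteria do not involve a margin.

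Two straight lines on $[0,1]$ already show what is at stake. Take equal group sizes, unit variances, $\Delta=1$, $\delta(t)=0.8t$ and the test of Section \ref{sec2} at level $0.05$. If the fraction $w$ of the $n$ observations is taken at $t=1$ and the rest at $t=0$, the power is, up to a negligible term,
$$
\Phi\bigl(0.1\sqrt{nw}-1.645\bigr)\,\bigl\{2\Phi\bigl(0.5\sqrt{n(1-w)}-1.645\bigr)-1\bigr\},
$$
where $\Phi$ is the standard normal distribution function. The variance criterion selects $w=1/2$. With $n=720$ this design has power $0.60$, and it needs $n=1237$ to reach $0.8$. The choice $w=0.9$ has power $0.81$ with $n=720$.

In general the power is the Gaussian measure of a convex set with infinitely many constraints, and the design changes both the measure and the set. For a fixed measure the inequalities of Pr\'ekopa (1973) and Ehrhard (1983) give concavity in the set. For a fixed symmetric set the (B)-theorem of Cordero-Erausquin et al.\ (2004) controls the dependence on the covariance, but it fails without symmetry [Nayar and Tkocz (2013)]. Paouris and Pathak (2026) treat non-symmetric sets by allowing translations. The result closest to ours is due to Milman et al.\ (2026), who vary set and covariance together, provided that the sets have their Gaussian barycenters at the origin. In our problem the sets are in general off center as soon as the curves differ, and they cannot be moved.

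We show that centering can be replaced by the requirement that the probabilities are at least $0.7$, which conventional targets for the power meet. The criterion is defined in Section \ref{sec2}. Section \ref{sec3} contains the Gaussian inequality and the resulting design theory. In Section \ref{sec4} we derive sharp bounds for the efficiency of designs which minimize the maximal variance. Section \ref{sec5} treats optimal group sizes, one-sided comparisons and uncertain parameters, and the proofs are collected in Section \ref{sec6}.

Our main results concern locally optimal designs for a fixed test. They are exact for linear models with normal errors and known variances, and otherwise refer to the usual normal approximation. We do not know whether the design problem remains convex for a target power between $1/2$ and $0.7$.

\section{The power of the similarity test}\label{sec2}

We use the setting of Dette and Schorning (2016). In group $i=1,2$ there are $n_i=\gamma_in$ independent normal observations with variance $\sigma_i^2$ and mean $m_i(t,\vartheta_i)$, $\vartheta_i\in\R^{d_i}$, where $\gamma_1,\gamma_2>0$ and $\gamma_1+\gamma_2=1$. The experimental conditions $t$ are described by an approximate design $\xi_i$, that is, a probability measure on the design space $\X$. The sets $\X$ and $\Z$ are compact subsets of a Euclidean space. We assume that the gradient $f_i(t)=\partial m_i(t,\vartheta_i)/\partial\vartheta_i$ and the difference $\delta$ are continuous in $t$, and that each of the sets $f_i(\X)$ and $f_i(\Z)$ spans $\R^{d_i}$. For a pair $\xi=(\xi_1,\xi_2)$ put
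$$
M_i(\xi_i)=\int_\X f_if_i^T\,d\xi_i,\qquad
M(\xi)=\diag\Bigl(\frac{\gamma_1}{\sigma_1^2}M_1(\xi_1),\frac{\gamma_2}{\sigma_2^2}M_2(\xi_2)\Bigr).
$$
Only pairs with nonsingular $M(\xi)$ are considered. Let $d=d_1+d_2$ and $f=(f_1^T,-f_2^T)^T$. For a positive definite matrix $A$ we write $P_A$ for the law $\mathcal N(0,A^{-1})$ and put $s_A(g)=(g^TA^{-1}g)^{1/2}$. The maximum likelihood estimate of the difference satisfies
\begin{equation}\label{approx}
\sqrt n\,\bigl(\hat\delta(t)-\delta(t)\bigr)=f^T(t)X,\qquad X\sim P_{M(\xi)},
\end{equation}
exactly in linear models and to first order in nonlinear models. We work with \eqref{approx} throughout. The variance function is $\vp(t,\xi)=f^T(t)M^{-1}(\xi)f(t)$, and a design minimizing $\max_{t\in\Z}\vp(t,\xi)$ is called $\mu_\infty$-optimal.

Let $0<\alpha<1/2$ and $z=\Phi^{-1}(1-\alpha)$. The intersection-union test rejects $H_0$ in \eqref{hyp} if
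\begin{equation}\label{test}
|\hat\delta(t)|+z\sqrt{\vp(t,\xi)/n}\le\Delta\qquad\mbox{for all }t\in\Z .
\end{equation}
It has level $\alpha$ without any correction for multiplicity [see Berger and Hsu (1996), Liu et al.\ (2009) and Bretz et al.\ (2018)]. The test based on a simultaneous band replaces $z$ by a larger constant and is therefore less powerful under every design.

Fix an alternative with $\max_\Z|\delta|<\Delta$ and define
\begin{align}
\G&=\Bigl\{\frac{\epsilon f(t)}{\Delta-\epsilon\delta(t)}:\ t\in\Z,\ \epsilon=\pm1\Bigr\},\label{G}\\
K(A,q)&=\bigl\{x\in\R^d:\ g^Tx+zs_A(g)\le q\ \mbox{ for all }g\in\G\bigr\}.\nonumber
\end{align}
By \eqref{approx} the power of the test is $\pi_n(\xi)=P_{M(\xi)}\bigl(K(M(\xi),\sqrt n)\bigr)$. For a target power $p\in(1/2,1)$ let
\begin{equation}\label{psi}
q(A)=\min\{q:\ P_A(K(A,q))\ge p\},\qquad \psi(A)=q(A)^{-2}.
\end{equation}
Treating $n$ as a real number, the required sample size is $N(\xi)=1/\psi(M(\xi))$.

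\begin{defin}
A pair $\xi^\star$ is called locally power optimal if it minimizes $N(\xi)$. The efficiency of a pair $\xi$ is $\eff(\xi)=N(\xi^\star)/N(\xi)$.
\end{defin}

\begin{rem}
Let $z_p=\Phi^{-1}(p)$, let $\chi_{d,p}^2$ be the $p$-quantile of the chi-square distribution with $d$ degrees of freedom, and put $\bar s_A=\max_{\G}s_A$. A single constraint and the Cauchy--Schwarz inequality give, respectively, the two bounds
\begin{equation}\label{sandwich}
(z+z_p)\,\bar s_A\le q(A)\le(z+\chi_{d,p})\,\bar s_A .
\end{equation}
Here $\bar s_{M(\xi)}^{\,2}=\max_\Z\vp(t,\xi)/(\Delta-|\delta(t)|)^2$. Thus the $\mu_\infty$-criterion is the limiting case of our criterion in which $\delta\equiv0$ and $\alpha\to0$.
\end{rem}

\section{Optimal design theory}\label{sec3}

All results of this section rest on the following inequality.

\begin{satz}\label{gauss}
Let $A_0,A_1$ be positive definite $d\times d$ matrices, and let $K_0,K_1\subset\R^d$ be closed convex sets with $P_{A_0}(K_0)\ge0.7$ and $P_{A_1}(K_1)\ge0.7$. Then, for all $\lambda\in[0,1]$,
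\begin{equation}\label{BM}
P_{(1-\lambda)A_0+\lambda A_1}\bigl((1-\lambda)K_0+\lambda K_1\bigr)\ \ge\ P_{A_0}(K_0)^{1-\lambda}\,P_{A_1}(K_1)^{\lambda}.
\end{equation}
\end{satz}

\begin{rem}
The constant $0.7$ cannot be replaced by $0.63$, even for $d=1$. Take $A=s$ and $K=(-\infty,s]$, so that $P_A(K)=\Phi(a)$ with $a=s^{3/2}$. The second derivative of $\log\Phi(s^{3/2})$ has the sign of $1-3a\{a+\Phi'(a)/\Phi(a)\}$. This is positive at $a=0.35$, where $\Phi(a)>0.63$.
\end{rem}

From now on we assume that $0.7\le p<1$. The next result shows that $\psi$ is an information function in the sense of Pukelsheim (2006).

\begin{satz}\label{concave}
\ \begin{enumerate}
\item[(a)] Let $z\ge0$, and let $\G\subset\R^d$ be any compact set containing a nonzero vector. On the positive definite matrices, the function $\psi$ in \eqref{psi} is positively homogeneous, concave, differentiable and nondecreasing in the Loewner order.
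\item[(b)] The function $1/N(\xi)$ is concave in $\xi$. For each $n$ the set $\{\xi:\pi_n(\xi)\ge0.7\}$ is convex, and $\log\pi_n$ is concave on it.
\item[(c)] A power optimal pair exists, and all power optimal pairs have the same information matrices $M_1(\xi_1^\star)$ and $M_2(\xi_2^\star)$.
\end{enumerate}
\end{satz}

In particular, every local minimum of the sample size is global. To characterize it, fix $\xi$ and write
$$
M=M(\xi),\qquad K=K(M,q(M)),\qquad b(g)=q(M)-zs_M(g).
$$
By \eqref{sandwich}, $b$ is bounded away from zero on $\G$. Let $X\sim P_M$. We will see that $g^TX/b(g)$ has almost surely a unique maximizer $\hat g\in\G$. It indicates the constraint in \eqref{test} which fails first if the estimation error is magnified. Define
\begin{equation}\label{B}
B(\xi)=\E\Bigl[1_K(X)\Bigl(M^{-1}-XX^T+z\,(d-X^TMX)\,\frac{M^{-1}\hat g\hat g^TM^{-1}}{s_M(\hat g)\,b(\hat g)}\Bigr)\Bigr],
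\end{equation}
where the fraction is zero if $\hat g=0$. Let $B_1(\xi)$ and $B_2(\xi)$ be the diagonal blocks of $B(\xi)$ of sizes $d_1$ and $d_2$.

\begin{satz}\label{equiv}
The pair $\xi^\star=(\xi_1^\star,\xi_2^\star)$ is power optimal if and only if
\begin{equation}\label{eqv}
f_i^T(t)B_i(\xi^\star)f_i(t)\le\tr\bigl(B_i(\xi^\star)M_i(\xi_i^\star)\bigr)\qquad\mbox{for all }t\in\X,\ i=1,2 .
\end{equation}
In this case there is equality in \eqref{eqv} on the support of $\xi_i^\star$.
\end{satz}

\begin{satz}\label{bound}
Every pair $\xi$ satisfies
$$
\eff(\xi)\ \ge\ \frac{\tr\bigl(B(\xi)M(\xi)\bigr)}{\sum_{i=1}^2\gamma_i\sigma_i^{-2}\max_{t\in\X}f_i^T(t)B_i(\xi)f_i(t)} .
$$
\end{satz}

\begin{rem}
(a) The equivalence theorem for the $\mu_\infty$-criterion contains an unknown measure, which has to be found by a second optimization. Theorem \ref{equiv} contains no such measure. The number $q(M)$ is the $p$-quantile of $\max_\G\{g^TX+zs_M(g)\}$, and the integrand in \eqref{B} is bounded by a multiple of $1+|X|^2$. Both quantities can therefore be estimated by simulating $X$.

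\smallskip\noindent
(b) Since $\psi$ is nondecreasing, complete class theorems for the Loewner order apply [see Yang (2010) and Dette and Melas (2011)]. For instance, three doses suffice in a group which follows an EMAX model on an interval, whatever the other model and the alternative may be.
\end{rem}

\section{The efficiency of $\mu_\infty$-optimal designs}\label{sec4}

In this section $\Z=\X$ and, possibly after a linear change of parameters, $f_1=f_2$. We write $k=d_1=d_2$, assume $k\ge2$, and put $\kappa=\sigma_1^2/\gamma_1+\sigma_2^2/\gamma_2$. If $\eta_D$ is $D$-optimal for the common model, the pair $\xi_D=(\eta_D,\eta_D)$ is $\mu_\infty$-optimal [Dette and Schorning (2016)]. We begin with alternatives close to the margin.

\begin{satz}\label{near}
For every alternative, $\eff(\xi_D)\ge1/k$. Let $t_0$ be a support point of $\eta_D$, and let $u$ be one of the vectors $\pm f_1(t_0)$. Suppose that $\delta\not\equiv0$ and that $\operatorname{sign}(\delta(t))f_1(t)=u$ at every point $t$ where $|\delta|$ is maximal. Then
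$$
\eff(\xi_D)\longrightarrow\frac1k\qquad\mbox{as}\quad\Delta\downarrow\max_{\Z}|\delta| .
$$
In every linear model such a difference $\delta$ exists.
\end{satz}

\begin{exam}
Consider two EMAX curves $\vartheta_{i1}+\vartheta_{i2}t/(\vartheta_{i3}+t)$ on $[0,1]$ whose true parameters differ only in the nonzero maximal effects $\vartheta_{i2}$. All six parameters are estimated. Then $|\delta|$ is maximal only at $t_0=1$, which is a support point of $\eta_D$. Close to the margin, the $\mu_\infty$-optimal design therefore needs almost three times as many patients as the power optimal design.
\end{exam}

One might expect the variance criterion to be adequate at least for identical curves, where all doses are equally far from the margin. Up to a constant factor this is true for Chebyshev systems, that is, if $\X$ is an interval and $\theta^Tf_1$ has at most $k-1$ zeros for each $\theta\ne0$. In general it is false.

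\begin{satz}\label{same}
Let $\delta\equiv0$. There are constants $c,C>0$, depending only on $\alpha$ and $p$, with the following properties.
\begin{enumerate}
\item[(a)] In every model, $\eff(\xi_D)\ge c\sqrt{(\log k)/k}$.
\item[(b)] For every $k\ge2$ there is a linear model with $\eff(\xi_D)\le C\sqrt{(\log k)/k}$.
\item[(c)] For every Chebyshev system,
$$
c\,\kappa\Delta^{-2}k\log k\le N(\xi^\star)\le N(\xi_D)\le C\,\kappa\Delta^{-2}k\log k .
$$
The lower bound holds in every linear model, for every design and every level $\alpha$ test of \eqref{hyp} with power $p$.
\end{enumerate}
\end{satz}

\section{Further design problems}\label{sec5}

Suppose that the proportions $\gamma_1,\gamma_2$ may also be chosen. The matrix $M$ is linear in $(\gamma_1\xi_1,\gamma_2\xi_2)$, so the problem remains convex.

\begin{satz}\label{alloc}
A triple $(\xi_1,\xi_2,\gamma)$ with nonsingular matrix $M$ minimizes $N$ if and only if the corresponding matrix $B$ in \eqref{B} satisfies
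$$
\sigma_i^{-2}f_i^T(t)B_if_i(t)\le\tr(BM)\qquad\mbox{for all }t\in\X,\ i=1,2 .
$$
\end{satz}

\begin{rem}
(a) For a test of non-superiority only the sign $\epsilon=1$ is kept in \eqref{G}. Margins which depend on the dose or on the sign only change the denominators. Since Theorem \ref{concave}(a) holds for arbitrary $\G$, Theorems \ref{concave}(b), \ref{equiv}, \ref{bound} and \ref{alloc} remain valid in these cases. With $z=0$ they also apply to the width of a one- or two-sided simultaneous band of prescribed shape and level $p$. In the two-sided case with $z=0$ the concavity can already be deduced from the (B)-theorem.

\smallskip\noindent
(b) Uncertainty about the parameters can be described by a family of scenarios $\tau$, each with its own gradients, difference and sample size $N_\tau$. By Theorem \ref{concave}, the functions $\inf_\tau1/N_\tau(\xi)$ and $\inf_\tau\eff_\tau(\xi)$ and all prior means of $-\log N_\tau(\xi)$ are concave. Maximin and Bayesian versions of the problem are therefore convex as well.
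\end{rem}

\section{Proofs}\label{sec6}

We write $\preceq$ for the Loewner order and $|\cdot|$ for the Euclidean norm of a vector or a matrix. Ehrhard's (1983) inequality states that, for the standard Gaussian measure $P_I$ and convex sets $K_0,K_1$, the function $\lambda\mapsto\Phi^{-1}(P_I((1-\lambda)K_0+\lambda K_1))$ is concave. We also use three standard facts about a probability measure with density proportional to $e^{-W}$, where $W$ is smooth on $\R^d$ and $\nabla^2W\succeq I$. Put $Lu=\tr\nabla^2u-\nabla W^T\nabla u$.
\begin{enumerate}
\item[(F1)] $\Var(u)\le\E|\nabla u|^2$ for $u\in C_c^\infty$ [Brascamp and Lieb (1976)].
\item[(F2)] For $u\in C_c^\infty$ and smooth $v$, integration by parts gives $\E[vLu]=-\E[\nabla v^T\nabla u]$ and $\E(Lu)^2=\E[\,|\nabla^2u|^2+\nabla u^T\nabla^2W\nabla u\,]$.
\item[(F3)] The functions $Lu$, $u\in C_c^\infty$, are dense among the square integrable functions of mean zero [Cordero-Erausquin et al.\ (2004)].
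\end{enumerate}

\medskip\noindent
\textbf{Proof of Theorem \ref{gauss}.}
Put $A_s=(1-s)A_0+sA_1$ and $p_0=\Phi(0.51)<0.7$. Let $h(s,x)$ be a smooth convex function on $\R\times\R^d$ with bounded first and second derivatives, and define
$$
Q(s,r)=\int\Phi\bigl(r-h(s,x)\bigr)\,dP_{A_s}(x),\qquad s\in[0,1],\ r\in\R .
$$
Steps 1 and 2 show that $\log Q$ is locally concave where $Q\ge p_0$. Step 1 is the $L_2$-argument of Cordero-Erausquin et al.\ (2004), with a parameter as in Cordero-Erausquin and Klartag (2012). Without symmetry it leaves a term of the wrong sign, which is absorbed in Step 2.

\smallskip\noindent
\emph{Step 1: the second derivative.}
Fix $(s,r)$. After a linear change of $x$ we may assume $A_s=I$, and we put $H=A_1-A_0$. The function $U=-\log\Phi(r-h)$ is jointly convex in $(s,x)$, because $\log\Phi$ is concave and increasing. Let $W=x^TA_sx/2+U$. Expectations refer to the density proportional to $e^{-W}$, whose mean and covariance matrix are denoted by $\mu$ and $\Sigma$. Dots denote derivatives in $s$, and $\nabla$ acts on $x$. Since $Q$ is a constant multiple of $(\det A_s)^{1/2}\int e^{-W}dx$, we have
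\begin{equation}\label{second}
\partial_s^2\log Q=-\tfrac12\tr H^2+\Var(\dot W)-\E\,\ddot U .
\end{equation}
Differentiation under the integral is allowed, as $\dot W$ and $\ddot U$ grow at most polynomially.

Let $v=\dot W-\E\dot W$, $u\in C_c^\infty$ and $\zeta=\nabla u$. By (F2),
$$
\E v^2-\E(v+Lu)^2=\E\bigl[\,2\zeta^T(Hx+\nabla\dot U)-|\nabla\zeta|^2-|\zeta|^2-\zeta^T\nabla^2U\zeta\,\bigr].
$$
Convexity of $U$ in the direction $(1,-\zeta)$ gives $2\zeta^T\nabla\dot U-\zeta^T\nabla^2U\zeta\le\ddot U$. Write $\zeta=m+\tilde\zeta$ with $m=\E\zeta$. Applying (F1) to each component yields $\E|\nabla\zeta|^2\ge\E|\tilde\zeta|^2$. Hence
\begin{align*}
\E v^2-\E(v+Lu)^2-\E\,\ddot U
&\le 2m^TH\mu-|m|^2+\E\bigl[\,2\tilde\zeta^TH(x-\mu)-2|\tilde\zeta|^2\bigr]\\
&\le|H\mu|^2+\tfrac12\tr(H\Sigma H).
\end{align*}
By (F3) the term $\E(v+Lu)^2$ can be made arbitrarily small. Thus \eqref{second} gives
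\begin{equation}\label{step1}
\partial_s^2\log Q\le-\tfrac12\tr\bigl\{H(I-\Sigma-2\mu\mu^T)H\bigr\}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the barycenter.}
For $y\in\R^d$ let $\Psi(y)=\int\Phi(r-h(s,x+y))\,dP_I(x)$. This is the standard Gaussian measure of a translate of the convex set $\{(x,x_0)\in\R^{d+1}:h(s,x)+x_0\le r\}$. By Ehrhard's inequality $\Phi^{-1}\circ\Psi$ is concave. Moving the translation to the Gaussian density shows that
$$
\Psi(0)=Q,\qquad\nabla\Psi(0)=Q\mu,\qquad\nabla^2\Psi(0)=Q(\Sigma+\mu\mu^T-I).
$$
With $a=\Phi^{-1}(Q)$, the Hessian of $\Phi^{-1}\circ\Psi$ at $0$ equals $\nabla^2\Psi/\Phi'(a)+a\nabla\Psi\nabla\Psi^T/\Phi'(a)^2$. As it is negative semidefinite,
$$
I-\Sigma-\mu\mu^T\succeq\frac{a\Phi(a)}{\Phi'(a)}\,\mu\mu^T .
$$
The factor on the right is increasing for $a>0$. It exceeds one at $a=0.51$, where $a\Phi(a)>0.354$ and $\Phi'(a)<0.351$. Consequently, if $Q\ge p_0$, then $I-\Sigma-2\mu\mu^T\succeq0$, and \eqref{step1} gives $\partial_s^2\log Q\le0$.

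The same argument applies to $h(s,x)-\beta s$ for each $\beta\in\R$. Therefore
\begin{equation}\label{local}
(\partial_s+\beta\partial_r)^2\log Q\le0\qquad\mbox{for all }\beta\in\R,\ \mbox{ whenever }Q(s,r)\ge p_0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: from local to global concavity.}
We have to exclude that $Q$ falls below $p_0$ between the endpoints. Since $\partial_rQ>0$ and $Q$ increases from $0$ to $1$ in $r$, the equation $Q(s,r(s))=p_0$ defines a twice differentiable function $r$ on the whole interval $[0,1]$. Differentiating twice gives
$$
(\partial_s+\beta\partial_r)^2\log Q\big|_{\beta=r'(s)}+r''(s)\,\partial_r\log Q=0 .
$$
By \eqref{local}, $r$ is convex. If $Q(0,0)\ge p_0$ and $Q(1,0)\ge p_0$, then $r\le0$ at both endpoints and hence on $[0,1]$. Thus $Q(s,0)\ge p_0$ for all $s$, and \eqref{local} with $\beta=0$ yields
\begin{equation}\label{smooth}
Q(\lambda,0)\ge Q(0,0)^{1-\lambda}Q(1,0)^\lambda .
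\end{equation}

\smallskip\noindent
\emph{Step 4: approximation.}
Intersecting with large balls, it suffices to prove \eqref{BM} for compact $K_0,K_1$ whose probabilities exceed $p_0$. Let $\mathcal K$ be the convex hull of $(\{0\}\times K_0)\cup(\{1\}\times K_1)$. Its section at $s$ is $K_s=(1-s)K_0+sK_1$. Let $\rho_j$ be the convolution of the distance from $\mathcal K$ with a smooth probability density supported in the centered ball of radius $j^{-2}$. Then $h_j=j^2\rho_j-j$ is smooth and convex with bounded first and second derivatives. It tends to $-\infty$ on $\mathcal K$ and to $+\infty$ elsewhere. The corresponding values $Q_j(s,0)$ converge to $P_{A_s}(K_s)$. Hence \eqref{smooth} applies for large $j$, and its limit is \eqref{BM}. \hfill$\Box$

\bigskip
The next lemma provides the derivative of the power. Its proof uses polar coordinates, as is common in stochastic programming [see van Ackooij and Henrion (2014)].

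\begin{lem}\label{deriv}
Let $\G$ and $z$ be as in Theorem \ref{concave}(a), and suppose $q>z\bar s_A$. Put $b=q-zs_A$ and $Y(x)=\max_\G g^Tx/b(g)$. For almost every $x$ the maximizer $\hat g(x)$ is unique, and $\nabla Y=\hat g/b(\hat g)$. The function $F(A,q)=P_A(K(A,q))$ is differentiable, and its derivative in the direction $(H,\beta)$ is
$$
\tfrac12\tr(BH)+\varrho\beta .
$$
Here $\varrho>0$, and $B$ is given by \eqref{B} with $M=A$ and $K=K(A,q)$.
\end{lem}

\noindent\textbf{Proof.}
The map $g\mapsto g/b(g)$ is injective, because $s_A(g/b(g))=s_A(g)/(q-zs_A(g))$ determines $s_A(g)$ and hence $b(g)$. The function $Y$ is the support function of its compact image. It is differentiable almost everywhere, which gives the first assertion.

We have $K=\{Y\le1\}$. Let $p_A$ be the density of $P_A$, and put $R(u)=1/Y(u)$ if $Y(u)>0$ and $R(u)=\infty$ otherwise. Then
$$
F(A,q)=\int_{|u|=1}\int_0^{R(u)}p_A(ru)\,r^{d-1}\,dr\,du .
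$$
By Gaussian decay, the inner integral is a continuously differentiable function of $A$ and of the real number $Y(u)$. The derivative of $b$ in the direction $(H,\beta)$ is
$$
\dot b(g)=\beta+z\,\frac{g^TA^{-1}HA^{-1}g}{2s_A(g)},
$$
which is continuous also at $g=0$. So $Y(u)$ is locally Lipschitz in $(A,q)$, uniformly in $u$. A maximum with a unique maximizer may be differentiated at that maximizer [Danskin (1967)]. This gives $\dot R=R\,\dot b(\hat g)/b(\hat g)$ for almost every $u$ with $R(u)<\infty$. Moreover,
\begin{equation}\label{radial}
p_A(Ru)R^d=\int_0^R(d-r^2u^TAu)\,p_A(ru)\,r^{d-1}dr ,
\end{equation}
where both sides vanish if $R=\infty$. Since $\hat g$ is constant on rays, dominated convergence shows that the directional derivative of $F$ is
$$
\E\Bigl[1_K(X)\Bigl(\tfrac12\tr\{H(A^{-1}-XX^T)\}+(d-X^TAX)\frac{\dot b(\hat g)}{b(\hat g)}\Bigr)\Bigr],\qquad X\sim P_A .
$$
This has the asserted form. The coefficient $\varrho$ of $\beta$ is positive by \eqref{radial}, because $R<\infty$ on an open hemisphere. Finally, a locally Lipschitz function with linear directional derivatives is differentiable. \hfill$\Box$

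\bigskip\noindent
\textbf{Proof of Theorem \ref{concave}.}
(a) The number $q(A)$ is the $p$-quantile of $\max_\G\{g^TX+zs_A(g)\}$ for $X\sim P_A$. Hence $\psi$ is positively homogeneous, and it is positive and finite by \eqref{sandwich}. For $g\ne0$ the function $s_A(g)^{-2}=\min\{x^TAx:g^Tx=1\}$ is concave in $A$, so $s_A(g)$ is convex. With $A_\lambda=(1-\lambda)A_0+\lambda A_1$ it follows that
\begin{equation}\label{incl}
(1-\lambda)K(A_0,q)+\lambda K(A_1,q)\subset K(A_\lambda,q).
\end{equation}
By Theorem \ref{gauss} the set $\{\psi\ge1\}=\{A:P_A(K(A,1))\ge p\}$ is therefore convex. It contains $A_0/\psi(A_0)$ and $A_1/\psi(A_1)$, and hence their convex combination $(A_0+A_1)/(\psi(A_0)+\psi(A_1))$. Thus $\psi(A_0+A_1)\ge\psi(A_0)+\psi(A_1)$. This implies that $\psi$ is concave, hence continuous, and nondecreasing.

By \eqref{sandwich}, Lemma \ref{deriv} applies at $q=q(A)$. In particular $F(A,q(A))=p$. The directional derivatives of $q$ exist by the concavity of $\psi$, and by the chain rule they equal $-\tr(BH)/(2\varrho)$. So $\psi$ is differentiable and its gradient is a positive multiple of $B$. Euler's identity $\tr(A\nabla\psi(A))=\psi(A)$ now gives
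\begin{equation}\label{grad}
\tr(BA)>0,\qquad\nabla\psi(A)=\psi(A)\,\frac{B}{\tr(BA)} .
\end{equation}

(b) The matrix $M(\xi)$ is linear in $\xi$. The assertions follow from (a), \eqref{incl} and Theorem \ref{gauss}.

(c) The matrices $M(\xi)$, including the singular ones, form a compact set. Since $f_i(\Z)$ spans $\R^{d_i}$, we have $\bar s_{M(\xi)}\to\infty$ as $M(\xi)$ approaches a singular matrix. Then $N(\xi)\to\infty$ by \eqref{sandwich}, and an optimal pair exists.

Let $A_0,A_1$ be the matrices of two optimal pairs, $A=A_{1/2}$ and $H=A_1-A_0$. By concavity $A$ is optimal too, so all three matrices have the same value $q$. Put $b=q-zs_A$ and $\tilde b=q-z(s_{A_0}+s_{A_1})/2\le b$. The set $\tilde K=\{x:g^Tx\le\tilde b(g)\mbox{ for all }g\in\G\}$ lies between the two sides of \eqref{incl} with $\lambda=1/2$. Theorem \ref{gauss} gives $P_A(\tilde K)\ge p=P_A(K(A,q))$, so $\tilde K$ and $K(A,q)$ differ by a null set.

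Both signs occur in \eqref{G}, and therefore $Y>0$ almost everywhere. Comparing the two sets along rays, we obtain $\tilde b(\hat g(x))=b(\hat g(x))$ for almost every $x$. For $g=\hat g(x)$, the convex function $\lambda\mapsto s_{A_\lambda}(g)$ is thus affine, because $z>0$. With $y=A^{-1}g$, its second derivative at $\lambda=1/2$ is
$$
\frac{y^THA^{-1}Hy}{s_A(g)}-\frac{(y^THy)^2}{4s_A(g)^3}\ \ge\ \frac34\,\frac{y^THA^{-1}Hy}{s_A(g)},
$$
by the Cauchy--Schwarz inequality. Hence $HA^{-1}\nabla Y=0$ almost everywhere. The Lipschitz function $Y$ is then constant along the range of $A^{-1}H$ and vanishes on this subspace. It follows that $HA^{-1}f(t)=0$ for all $t\in\Z$. Since $H$ and $A$ are block diagonal and $f_i(\Z)$ spans $\R^{d_i}$, we conclude that $H=0$. \hfill$\Box$

\bigskip\noindent
\textbf{Proof of Theorems \ref{equiv}, \ref{bound} and \ref{alloc}.}
Let $M=M(\xi)$ and $B=B(\xi)$. Concavity and \eqref{grad} give
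$$
\frac{\psi(M')}{\psi(M)}\le\frac{\tr(BM')}{\tr(BM)}
$$
for every positive definite $M'$. If $M'$ belongs to the designs $\xi_i'$ and proportions $\gamma_i'$, then
\begin{equation}\label{lin}
\tr(BM')=\sum_{i=1}^2\frac{\gamma_i'}{\sigma_i^2}\int_\X f_i^TB_if_i\,d\xi_i' .
\end{equation}
Taking $M'=M(\xi^\star)$ proves Theorem \ref{bound}. Next, $\xi$ is optimal if and only if no directional derivative of $\psi$ towards a competing matrix is positive, that is, if and only if $M$ maximizes \eqref{lin}. Singular $M'$ may be included here, since $(1-\lambda)M+\lambda M'$ is nonsingular for $\lambda<1$. For fixed proportions the two terms in \eqref{lin} are maximized separately by one-point designs, which gives \eqref{eqv}. The left side of \eqref{eqv} is continuous and its $\xi_i^\star$-integral equals the right side, so equality holds on the support. For free proportions the maximum of \eqref{lin} is $\max_{i,t}\sigma_i^{-2}f_i^T(t)B_if_i(t)$, which proves Theorem \ref{alloc}. \hfill$\Box$

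\bigskip
For the results of Section \ref{sec4} we first reduce the dimension. Put $\omega_i=\sigma_i^2/(\kappa\gamma_i)$, so that $\omega_1+\omega_2=1$. The test depends on $X=(X_1^T,X_2^T)^T$ only through $X_1-X_2$. This vector has covariance matrix $\kappa A^{-1}$, where
$$
A=\bigl(\omega_1M_1^{-1}(\xi_1)+\omega_2M_1^{-1}(\xi_2)\bigr)^{-1}\preceq M_1(\eta),\qquad\eta=\omega_1\xi_1+\omega_2\xi_2,
$$
by the convexity of matrix inversion. Thus $N(\xi)=\kappa\,q_1(A)^2$, where $q_1$ is defined by \eqref{G} and \eqref{psi} with $f_1$ in place of $f$. Choose coordinates with $M_1(\eta_D)=I/k$. By the theorem of Kiefer and Wolfowitz (1960), $|f_1|\le1$ on $\X$, with equality on the support of $\eta_D$. Hence
\begin{equation}\label{trace}
\tr A\le1\qquad\mbox{for every pair }\xi .
\end{equation}

\noindent
\textbf{Proof of Theorem \ref{near}.}
By \eqref{trace} we have $A\preceq I$. Monotonicity and homogeneity give $N(\xi)\ge\kappa\,q_1(I)^2=N(\xi_D)/k$.

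Let $e=\Delta-\max|\delta|$. The weights $e/(\Delta-\epsilon\delta(t))$ lie in $(0,1]$. They equal one on the set where $\epsilon\delta(t)=\max|\delta|$, and on this set $\epsilon f_1(t)=u$. Outside each neighborhood of this set they tend to zero uniformly as $e\downarrow0$. Hence, for fixed $A$ and $x$,
$$
\max_{t,\epsilon}\frac{e\,\{\epsilon f_1^T(t)x+zs_A(f_1(t))\}}{\Delta-\epsilon\delta(t)}\longrightarrow\max\{0,\,u^Tx+zs_A(u)\},
$$
and consequently $e\,q_1(A)\to(z+z_p)s_A(u)$. For $\xi_D$ we have $s_A^2(u)=k$. If both groups use the design with mass $1-\lambda$ at $t_0$ and the remaining mass $\lambda\in(0,1)$ distributed according to $\eta_D$, then $s_A^2(u)\le1/(1-\lambda)$. Letting first $e$ and then $\lambda$ tend to zero gives $\limsup\eff(\xi_D)\le1/k$.

In a linear model take $\delta=u^Tf_1$. Since $|u|=1$ and $|f_1|\le1$, the maximum of $\epsilon\delta(t)$ is attained exactly where $\epsilon f_1(t)=u$. \hfill$\Box$

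\bigskip\noindent
\textbf{Proof of Theorem \ref{same}.}
By scaling we may assume $\kappa=\Delta=1$. The constants $c,C$ may change from line to line.

\smallskip\noindent
\emph{Step 1: a lower bound for all tests.}
Consider the linear model with regression vector $f_1$ and any pair $\xi$. In this step only, choose coordinates with $M_1(\eta)=I$. We use the selection argument of Dvoretzky and Rogers (1950). Let $m=\lceil k/2\rceil$, suppose that orthonormal vectors $e_1,\dots,e_{j-1}$ have been found, $j\le m$, and let $\Pi$ project onto their orthogonal complement. Since $\int|\Pi f_1|^2d\eta=k-j+1\ge k/2$, there are a point $t_j$ and a unit vector $e_j$ in the range of $\Pi$ with $e_j^Tf_1(t_j)\ge\sqrt{k/2}$.

Shifting the two parameter vectors by $\omega_1\sqrt{2/k}\,e_j$ and $-\omega_2\sqrt{2/k}\,e_j$ therefore leads from identical curves to a point of $H_0$. These $m$ shifts are orthogonal with respect to the information matrix $nM(\xi)$ and have squared length $2n/k$. For identical curves their likelihood ratios $\Lambda_j$ are thus independent, with mean $1$ and variance $\exp(2n/k)-1$. Any test with level $\alpha$ and power $p$ satisfies
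$$
p-\alpha\le\E\Bigl|\frac1m\sum_{j=1}^m\Lambda_j-1\Bigr|\le\Bigl(\frac{\exp(2n/k)-1}{m}\Bigr)^{1/2}.
$$
Hence $n\ge ck\log k$. As $N$ depends on the model only through $f_1$, this gives $N(\xi^\star)\ge ck\log k$ in every model.

\smallskip\noindent
\emph{Step 2: reduction to an expectation.}
Return to the coordinates of \eqref{trace}. Put $\|x\|=\max_\X|f_1^T(t)x|\le|x|$ and $w(A)=\E\|A^{-1/2}Z\|$, where $Z$ is standard normal. This is the Gaussian width, for which related bounds in terms of the dimension are given by Maiti et al.\ (2026). Let $\bar s=\max_\X s_A(f_1(t))$. Since $\bar s\le\sqrt{\pi/2}\,w(A)$, Markov's inequality gives $q_1(A)\le Cw(A)$. Conversely, the variance of $\|A^{-1/2}Z\|$ is at most $\bar s^2$ by the Gaussian Poincar\'e inequality, so its median is at least $w(A)-\bar s$. This median is at most $q_1(A)$, and $\bar s\le q_1(A)/z_p$. Altogether,
\begin{equation}\label{width}
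c\,w(A)^2\le N(\xi)\le C\,w(A)^2 .
\end{equation}
In particular, with $\ell=\E\|Z\|$, we have $ck\ell^2\le N(\xi_D)\le Ck\ell^2$.

\smallskip\noindent
\emph{Step 3: proof of (a).}
Let $A$ belong to $\xi^\star$, and let $\Pi$ project onto its eigenvectors with eigenvalue at most $4/\ell^2$. By \eqref{trace} the rank of $I-\Pi$ is at most $\ell^2/4$, so $\E\|(I-\Pi)Z\|\le\ell/2$. Since $A^{-1}\succeq(\ell^2/4)\Pi$, Jensen's inequality yields
$$
w(A)\ge\frac\ell2\,\E\|\Pi Z\|\ge\frac{\ell^2}4 .
$$
By \eqref{width} it follows that $N(\xi_D)\le Ck\sqrt{N(\xi^\star)}$. Step 1 now gives
$$
\eff(\xi_D)\ge c\sqrt{N(\xi^\star)}/k\ge c\sqrt{(\log k)/k}.
$$

\smallskip\noindent
\emph{Step 4: proof of (b).}
Let $m=\lfloor\sqrt{k\log k}\rfloor$, so that $1\le m<k$. Let $\X\subset\R^k$ consist of the first $k-m$ unit vectors and of the unit sphere in the last $m$ coordinates, and put $f_1(t)=t$. The uniform design on the $k$ unit vectors is $D$-optimal. The sphere gives $\ell\ge c\sqrt m$, and so $N(\xi_D)\ge ckm$. Now distribute half of the mass uniformly on the first $k-m$ unit vectors and half on the last $m$. For this design
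$$
w(A)\le\sqrt{2k}\,\sqrt{2\log(2k)}+\sqrt{2m}\,\sqrt m\le C\sqrt{k\log k}.
$$
Hence $\eff(\xi_D)\le C(\log k)/m\le C\sqrt{(\log k)/k}$.

\smallskip\noindent
\emph{Step 5: proof of (c).}
In a Chebyshev system $f_1$ has no zero. Put $u=f_1/|f_1|$. For $t_0<\dots<t_J$, the sum of the angles between consecutive vectors $u(t_j)$ is $\pi$ times the expected number of sign changes in the sequence $Z^Tu(t_j)$. It is therefore at most $\pi(k-1)$. Thus the curve $u$ has length at most $\pi(k-1)$ and can be covered by at most $1+\pi k/r$ balls of radius $r$. Dudley's (1967) entropy bound gives $\ell\le\E\max_t|Z^Tu(t)|\le C\sqrt{\log k}$. So $N(\xi_D)\le Ck\log k$, and Step 1 provides the lower bound. \hfill$\Box$

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

van Ackooij, W. and Henrion, R. (2014). Gradient formulae for nonlinear probabilistic constraints with Gaussian and Gaussian-like distributions. \emph{SIAM J. Optim.} 24, 1864--1889.

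Berger, R. L. and Hsu, J. C. (1996). Bioequivalence trials, intersection-union tests and equivalence confidence sets. \emph{Statist. Sci.} 11, 283--319.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 366--389.

Bretz, F., M\"ollenhoff, K., Dette, H., Liu, W. and Trampisch, M. (2018). Assessing the similarity of dose response and target doses in two non-overlapping subgroups. \emph{Stat. Med.} 37, 722--738.

Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214, 410--427.

Cordero-Erausquin, D. and Klartag, B. (2012). Interpolations, convexity and geometric inequalities. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, 151--168. Springer.

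Danskin, J. M. (1967). \emph{The Theory of Max-Min}. Springer.

Dette, H., Koletzko, L. and Bretz, F. (2024). Testing for similarity of dose response in multi-regional clinical trials. arXiv:2404.17682.

Dette, H. and Melas, V. B. (2011). A note on the de la Garza phenomenon for locally optimal designs. \emph{Ann. Statist.} 39, 1266--1281.

Dette, H., M\"ollenhoff, K., Volgushev, S. and Bretz, F. (2018). Equivalence of regression curves. \emph{J. Amer. Statist. Assoc.} 113, 711--729.

Dette, H. and Schorning, K. (2016). Optimal designs for comparing curves. \emph{Ann. Statist.} 44, 1103--1130. arXiv:1410.7616.

Dette, H., Schorning, K. and Konstantinou, M. (2017). Optimal designs for comparing regression models with correlated observations. \emph{Comput. Statist. Data Anal.} 113, 273--286.

Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1, 290--330.

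Dvoretzky, A. and Rogers, C. A. (1950). Absolute and unconditional convergence in normed linear spaces. \emph{Proc. Natl. Acad. Sci. USA} 36, 192--197.

Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.

Feller, C., Schorning, K., Dette, H., Bermann, G. and Bornkamp, B. (2017). Optimal designs for dose response curves with common parameters. \emph{Ann. Statist.} 45, 2102--2132.

Gsteiger, S., Bretz, F. and Liu, W. (2011). Simultaneous confidence bands for nonlinear regression models with application to population pharmacokinetic analyses. \emph{J. Biopharm. Statist.} 21, 708--725.

Katz-Samuels, J., Jain, L., Karnin, Z. and Jamieson, K. (2020). An empirical process approach to the union bound: practical algorithms for combinatorial and linear bandits. arXiv:2006.11685.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canad. J. Math.} 12, 363--366.

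Kuriki, S. and Wynn, H. P. (2019). Optimal experimental design that minimizes the width of simultaneous confidence bands. \emph{Electron. J. Stat.} 13, 1099--1134.

Liu, W., Bretz, F., Hayter, A. J. and Wynn, H. P. (2009). Assessing nonsuperiority, noninferiority, or equivalence when comparing two regression models over a restricted covariate region. \emph{Biometrics} 65, 1279--1287.

Maiti, A., Xu, Y. and Jamieson, K. (2026). On the power of adaptivity for $\varepsilon$-best arm identification in linear bandits. arXiv:2605.15663.

Milman, E., Nakamura, S. and Tsuji, H. (2026). Gaussian inequalities with different covariance matrices -- the heterovariant Gaussian Brunn--Minkowski inequality. arXiv:2610.13596.

Nayar, P. and Tkocz, T. (2013). A note on a Brunn--Minkowski inequality for the Gaussian measure. \emph{Proc. Amer. Math. Soc.} 141, 4027--4030.

Paouris, G. and Pathak, R. (2026). Optimal mean width and metric entropy estimates for convex bodies. arXiv:2607.29522.

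Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.

Pukelsheim, F. (2006). \emph{Optimal Design of Experiments}. SIAM.

Yang, M. (2010). On the de la Garza phenomenon. \emph{Ann. Statist.} 38, 2499--2524.

\endgroup
\end{document}
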